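\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\hnu}{\widehat\nu}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

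\title[Long-time dynamics on inhomogeneous random graphs]{Long-time dynamics of interacting diffusions on inhomogeneous random graphs: random drift and trapping of patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $n$ diffusions coupled through a translation invariant $W$-random graph whose mean degree $K$ may be anywhere between polylogarithmic and linear in $n$. The system starts near a stable stationary pattern of the limiting nonlinear Fokker-Planck equation. We prove that the pattern keeps its shape and we identify its motion on the time scale $\sqrt{nK}$. Its position follows a stochastic differential equation whose drift is an explicit linear statistic of the graph, asymptotically a Gaussian field, and whose noise has variance of order $\sqrt{K/n}$. On dense graphs the limit is a diffusion in a random environment. On diluted graphs the thermal noise disappears and the motion is decided by the realization of the graph. The description is quenched and holds up to stretched exponential times. On the circle it yields an Arrhenius law: the pattern is held at the stable zeros of the drift for a time that is exponential in $\sqrt{n/K}$. The main tool is a dimension-free gradient estimate for nonreversible diffusions whose interaction matrix is small in operator norm only.
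\end{abstract}

\maketitle

\section{The model}
\subsection{Diffusions on a graph}
Let $\T=\R/2\pi\mathbb Z$ and $d\geq1$. We study the system in $(\T^d)^n$
\begin{equation}\label{eq:system}
{\rm d}\theta_{i,t}=c(\theta_{i,t})\dd t+\frac1K\sum_{j=1}^n\xi_{ij}\,\Gamma(\theta_{i,t},\theta_{j,t})\dd t+{\rm d}B_{i,t},\qquad t\geq0,\ i=1,\dots,n .
\end{equation}
The functions $c:\T^d\to\R^d$ and $\Gamma:\T^d\times\T^d\to\R^d$ are smooth, the $B_i$ are independent standard Brownian motions, and $(\xi_{ij})$ is the adjacency matrix of a random graph with degrees of order $K$. This is the model of Lu\c con \cite{Luc} on a compact state space. We assume neither a gradient structure nor a weak coupling.

\subsection{The random graph}
Let $I=\T^p$ with $p\in\{1,2\}$, and let $n=N^p$. The vertices sit at the points $x_1,\dots,x_n$ of the lattice $\Lambda_n=(2\pi N^{-1}\mathbb Z/2\pi\mathbb Z)^p$, whose uniform law is denoted by $\ell_n$. Lebesgue measures on tori have total mass one, and $\ell({\rm d}x)={\rm d}x$.

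Fix a smooth even function $W:I\to[0,1]$ and numbers $\rho_n\in(0,1]$. We set $\xi_{ii}=0$ and
\begin{equation}\label{eq:graph}
\mathbb P(\xi_{ij}=1)=1-\mathbb P(\xi_{ij}=0)=\rho_nW(x_i-x_j)\quad(i\neq j),\qquad K=K_n:=n\rho_n .
\end{equation}
The graph is either \emph{directed} (the $\xi_{ij}$ are independent) or \emph{undirected} ($\xi_{ij}=\xi_{ji}$, independent for $i<j$). The sequence of graphs is denoted by $\Xi$. The graphs of different sizes may be coupled in any way. The symbols $\mathbb P,\mathbb E$ refer to the graph, and $\bP,\bE$ to the Brownian motions, with filtration $(\cF_t)$. Given the graph, the initial configuration is deterministic. It may depend on the graph.

\subsection{The nonlinear Fokker-Planck equation}
Write $\cX=I\times\T^d$ and $\zeta_i=(x_i,\theta_i)$, and let $w_1$ be the Wasserstein distance on $\cX$. The mean-field description of the empirical measure $\nu_{n,t}=\frac1n\sum_i\delta_{\zeta_{i,t}}$ is the equation
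\begin{equation}\label{eq:FP}
\partial_t\nu=\cV(\nu):=\tfrac12\Delta_\theta\nu-\dv_\theta\big((c+Y[\nu])\nu\big),
\end{equation}
where
\[
Y[\nu](x,\theta)=\int W(x-x')\Gamma(\theta,\theta')\,\nu({\rm d}x',{\rm d}\theta').
\]
It is valid on bounded time intervals, for almost every graph \cite{Luc}, and it retains nothing of the graph but $W$. What happens later is left open in \cite[\S2.8]{Luc}, where it is suggested that the thermal noise should eventually show at the macroscopic level. The question is most acute when \eqref{eq:FP} has a stable solution that depends on $x$. All translates of such a pattern are solutions too, so that nothing in \eqref{eq:FP} holds it in place. The purpose of this paper is to determine how it moves.

\section{Main assumptions and results}
\subsection{Assumptions on the pattern}
Let $q$ be a stationary solution of \eqref{eq:FP} that is a probability measure with $x$-marginal $\ell$. It has a smooth positive density, also denoted by $q$. Put
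\[
q_\varphi(x,\theta)=q(x-\varphi,\theta),\qquad \cM=\{q_\varphi:\varphi\in I\}.
\]
The linearization of $\cV$ at $q$ is
\[
\cL\eta=\tfrac12\Delta_\theta\eta-\dv_\theta\big((c+Y[q])\eta\big)-\dv_\theta\big(Y[\eta]q\big).
\]
It acts on smooth functions $\eta$ such that $\int\eta(x,\theta)\dd\theta=0$ for all $x$.

\begin{assumption}[Stability]\label{ass:stable}
The map $\varphi\mapsto q_\varphi$ is injective. The only eigenvalue of $\cL$ with nonnegative real part is $0$, and $\partial_{x_1}q,\dots,\partial_{x_p}q$ form a basis of its generalized eigenspace.
\end{assumption}

\begin{assumption}[Reflection symmetry]\label{ass:sym}
There is $\iota\in\{1,-1\}$ such that $c(\iota\theta)=\iota c(\theta)$, $\Gamma(\iota\theta,\iota\theta')=\iota\Gamma(\theta,\theta')$, and $q$ is invariant under $R(x,\theta)=(-x,\iota\theta)$.
\end{assumption}

For $\iota=1$, the second assumption only says that the pattern is even in $x$. Both assumptions are checked on examples in Section~\ref{sec:examples}.

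\subsection{The effective coefficients}
There is a smooth function $\psi:\cX\to\R^p$, unique up to a function of $x$, such that $\la\cL\eta,\psi\ra=0$ for all $\eta$ and $\la\partial_{x_k}q,\psi_l\ra=-\delta_{kl}$ (see Appendix~\ref{sec:PDE}). With $\nabla_\theta\psi$ seen as a $p\times d$ matrix, define
\begin{align}
D&=\int\nabla_\theta\psi\,(\nabla_\theta\psi)^\dagger\dd q,\\
g(x,y)&=\iint\nabla_\theta\psi(x,\theta)\,\Gamma(\theta,\theta')\,q(x,\theta)q(y,\theta')\dd\theta\dd\theta',\label{eq:g}\\
b_n(\varphi)&=\frac1{\sqrt{nK}}\sum_{i\neq j}\big(\xi_{ij}-\mathbb E\xi_{ij}\big)\,g(x_i-\varphi,x_j-\varphi).\label{eq:bn}
\end{align}
The matrix $D$ is positive definite, because no nontrivial combination of the $\psi_l$ is a function of $x$ alone. The vector field $b_n$ on $I$ is a function of the graph only.

\subsection{The quenched reduction}
Our main result reduces \eqref{eq:system} to an equation on $I$.

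\begin{theorem}\label{th:main}
Under Assumptions~\ref{ass:stable} and~\ref{ass:sym}, there are constants $A,\gamma,\delta_0>0$, depending only on $(c,\Gamma,W,q)$, with the following property. Suppose that $K\geq(\log n)^A$ for large $n$, and set
\[
T_n=\exp\big(K^\gamma\sqrt{n/K}\big).
\]
For almost every $\Xi$, all $n\geq n_0(\Xi)$ and every initial configuration with $w_1(\nu_{n,0},\cM)\leq\delta_0$, there are a point $X_0\in I$, a standard Brownian motion $\beta$ in $\R^p$ and a progressively measurable process $e$ with $|e_\tau|\leq K^{-\gamma}$, both for the filtration $(\cF_{\tau\sqrt{nK}})_{\tau\geq0}$, such that the solution of
\begin{equation}\label{eq:reduced}
{\rm d}X_\tau=\big(b_n(X_\tau)+e_\tau\big)\dd\tau+\rho_n^{1/4}D^{1/2}\dd\beta_\tau
\end{equation}
satisfies
\begin{equation}\label{eq:main}
\bP\Big(w_1\big(\nu_{n,t},\,q_{X_{t/\sqrt{nK}}}\big)\leq K^{-\gamma}\ \text{ for all }\ (\log n)^2\leq t\leq T_n\Big)\geq1-\frac1{T_n}.
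\end{equation}
If $\nu_{n,0}\to\nu_0$, then $X_0\to\varphi_0$, where $q_{\varphi_0}$ is the limit as $t\to\infty$ of the solution of \eqref{eq:FP} started from $\nu_0$.
\end{theorem}

We take $A\gamma\geq2$, so that $T_n$ exceeds every power of $n$. Theorem~\ref{th:main} is proven in Sections~\ref{sec:frozen} and~\ref{sec:proofmain}. In the next two statements, its hypotheses are in force and $\nu_{n,0}\to\nu_0$, with $\nu_0$ deterministic.

\subsection{The scaling limit}
Suppose that $\rho_n\to\rho\in[0,1]$. Let $b$ be the smooth stationary centered Gaussian field on $I$ with covariance
\begin{equation}\label{eq:cov}
\mathbb E\big[b(\varphi)b(\varphi')^\dagger\big]=\iint W(x-y)\big(1-\rho W(x-y)\big)\,g(x-\varphi,y-\varphi)\,g^\sharp(x-\varphi',y-\varphi')^\dagger\dd x\dd y .
\end{equation}
Here $g^\sharp=g$ for directed graphs, and $g^\sharp(x,y)=g(x,y)+g(y,x)$ for undirected graphs.

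\begin{theorem}\label{th:scaling}
Under $\mathbb P\otimes\bP$, the pair $\big(b_n,(\nu_{n,\tau\sqrt{nK}})_{\tau>0}\big)$ converges in law to $\big(b,(q_{X_\tau})_{\tau>0}\big)$, where
\begin{equation}\label{eq:limit}
{\rm d}X_\tau=b(X_\tau)\dd\tau+\rho^{1/4}D^{1/2}\dd\beta_\tau,\qquad X_0=\varphi_0,
\end{equation}
and $\beta$ is independent of $b$. The convergence is in $C^1(I,\R^p)$ for the first component, and locally uniform on $(0,\infty)$ for the second.
\end{theorem}

On a dense graph, the pattern therefore performs a diffusion in a random environment on the time scale $n$. On a diluted graph ($\rho=0$), and provided $b\neq0$, it moves long before the thermal noise has any effect. It then follows the ordinary differential equation $\dot X=b(X)$, whose right-hand side is read off the graph. Two samples of the same $W$-random graph lead to macroscopically different evolutions.

\subsection{Trapping on diluted graphs}
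Let $p=1$ and $\rho_n\to0$. Fix a sequence $\Xi$ for which Theorem~\ref{th:main} holds and $b_n\to b$ in $C^1$. By Skorokhod's representation theorem, the graphs can be coupled so that almost every $\Xi$ has these properties. Consider an arc $[\alpha_-,\alpha_+]$ containing $\varphi_0$ and $\alpha$ in its interior, with $b>0$ on $[\alpha_-,\alpha)$ and $b<0$ on $(\alpha,\alpha_+]$. Let $\mathcal T_n$ be the first time $t\geq(\log n)^2$ at which $\varphi\mapsto w_1(\nu_{n,t},q_\varphi)$ has a minimizer outside $(\alpha_-,\alpha_+)$.

\begin{theorem}\label{th:trap}
In $\bP$-probability,
\[
\sqrt{\frac Kn}\,\log\frac{\mathcal T_n}{\sqrt{nK}}\ \xrightarrow[n\to\infty]{}\ \frac2D\min\Big(\int_{\alpha_-}^{\alpha}|b|,\ \int_\alpha^{\alpha_+}|b|\Big),
\]
where the integrals are taken with respect to arc length.
\end{theorem}

Theorems~\ref{th:scaling} and~\ref{th:trap} are proven in Section~\ref{sec:consequences}.

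\subsection{Links with the existing literature}
\subsubsection{Bounded time intervals}
Laws of large numbers on graphs are proven in \cite{DGL,Luc,OR,BCW}, among others, and in \cite{AM} for neural fields. Central limit theorems are due to Coppini, Lu\c con and Poquet \cite{CLP} for Erd\H os-R\'enyi graphs with $K\gg n^{3/4}$, and to Shkolnikov and Yeung \cite{SY} under a denseness condition that corresponds to $K\gg\sqrt n$. For initial data independent of the graph, the limits found in these works do not depend on the realization of the graph. Theorem~\ref{th:scaling} shows that this universality ends at time $\sqrt{nK}$.

\subsubsection{Long-time behavior}
On the complete graph, Brownian motion along a stable manifold on the time scale $n$ was established by Bertini, Giacomin and Poquet \cite{BGP} for plane rotators, and by Lu\c con and Poquet \cite{LP21} for limit cycles. Agathe-Nerine \cite{AN2} obtained it for bumps of Hawkes processes with deterministic weights. A quenched drift appears in \cite{LP17}, where it is a constant speed caused by random frequencies. For metastability on the complete graph, see \cite{Ban,CC}.

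On random graphs the closest work is that of Coppini \cite{Cop}. He shows that the Kuramoto model stays near its circle of synchronized states for almost exponential times, without identifying the motion along the circle. An isolated equilibrium is treated in \cite{AN1}. We know of no earlier rigorous derivation of the motion of a spatial pattern on a random graph.

\subsubsection{Continuous attractors in neuroscience}
Bumps of activity on a ring or a two-dimensional torus are standard models of working memory and spatial orientation. It has long been observed that frozen heterogeneity makes them drift to a few preferred positions \cite{Zha,RSW}. Reduced equations of the type \eqref{eq:reduced} were obtained by formal perturbation theory in \cite{IHT,KE,SDG}, the last of which includes sparse random connections. Our results prove this picture from a microscopic model.

\subsubsection{Method and scope}
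We measure the position of the pattern by its asymptotic phase, as in \cite{Kat,LP21}. The graph enters the equation of the phase through the two-particle measure $\hnu$ of \cite{CLP}. Its a priori size is $K^{-1/2}$, and we need its time average with precision $o((nK)^{-1/2})$. When $K=n^{o(1)}$, no expansion of finite order in $1/K$ is that accurate.

Instead, we compare \eqref{eq:system} with a \emph{frozen system}, in which the mean field is fixed but the fluctuating part of the graph is kept in full. That part is small in operator norm, although its absolute row sums are of order one, so that Dobrushin's condition is not available. For Gibbs measures, functional inequalities under such spectral conditions are known \cite{BB,EKZ}. Proposition~\ref{prop:gradient} is a nonreversible counterpart, proven by a cavity argument. It implies that the stationary velocity of the frozen system concentrates as a function of the graph. The mean of this velocity vanishes exactly, by reflection symmetry.

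The proof uses the compactness of the state space and the nondegeneracy of the noise, so it does not cover all the coefficients allowed in \cite{Luc}. The restriction $p\leq2$ ensures that the lattice spacing is $O(n^{-1/2})$.

\section{Examples}\label{sec:examples}
Take $p=d=1$, $c=0$, $\lambda>4$ and
\[
W(x)=\tfrac12(1-\cos x),\qquad \Gamma(\theta,\theta')=-\lambda f'(\theta)\cdot f(\theta').
\]
Let $\Psi(u)=\int\cos\theta\,e^{u\cos\theta}\dd\theta/\int e^{u\cos\theta}\dd\theta$. This function is odd, $\Psi'(0)=1/2$, and it is strictly concave on $\R_+$ \cite{Pea}. In particular $\Psi'(u)<\Psi(u)/u$ for $u\neq0$.

\begin{enumerate}
\item[(a)] \emph{A ring attractor.} Let $f=\cos$. The stationary solutions are $q\propto e^{u(x)\cos\theta}$, where $u$ solves the stationary neural field equation $u=\lambda(\cos-1)*\Psi(u)$. We take the bump $u=a\cos x$, where $a>0$ solves $a=\lambda\int\cos y\,\Psi(a\cos y)\dd y$.
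\item[(b)] \emph{Twisted states of a Kuramoto model.} Let $f=(\cos,\sin)$, so that $\Gamma=\lambda\sin(\theta-\theta')$. We take $q\propto e^{a\cos(\theta-x)}$, where $a>0$ solves $a=\lambda\Psi(a)/2$.
\end{enumerate}

\begin{proposition}
Assumptions~\ref{ass:stable} and~\ref{ass:sym} hold in both cases. Moreover $g(x,y)=\kappa\,m'(x)\cdot m(y)$, where $m(x)=\int f(\theta)q(x,\theta)\dd\theta$ and $\kappa\neq0$.
\end{proposition}

\begin{proof}
Symmetry (with $\iota=-1$) and injectivity are clear. Put $\mathsf Ah=-\frac12\partial_\theta(q\partial_\theta h)$ and $v(x)=\int f\eta\dd\theta$. A direct computation shows that $-\la\cL\eta,\mathsf A^{-1}\eta'\ra$ is the symmetric bilinear form associated with
\[
\mathsf H(\eta)=\int\frac{\eta^2}q+\lambda\Big(\Big|\int v\Big|^2-\Big|\int v\cos\Big|^2-\Big|\int v\sin\Big|^2\Big).
\]
So $\cL$ is symmetric for the scalar product $\la\eta,\mathsf A^{-1}\eta'\ra$. It suffices to show that $\mathsf H\geq0$, with a kernel of dimension at most one.

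In case (a), the Cauchy-Schwarz inequality gives $\int\eta^2/q\geq\int v^2/\Psi'(u)$, and equality determines $\eta$ from $v$. The functions $\cos$ and $\sin$ are orthogonal in $L^2(\Psi'(u){\rm d}x)$. Integration by parts gives $\lambda\int\Psi'(u)\sin^2=1$, and concavity gives $\lambda\int\Psi'(u)\cos^2<1$. By Bessel's inequality $\mathsf H\geq0$, with equality only if $v$ is a multiple of $\Psi'(u)\sin$.

In case (b), identify $\R^2$ with $\mathbb C$ and write $v=e^{ix}(v_1+iv_2)$. Then
\[
\int\frac{\eta^2}q\geq\int\Big(\frac{v_1^2}{\Psi'(a)}+\frac{a\,v_2^2}{\Psi(a)}\Big)\geq\frac\lambda2\int|v|^2\geq\lambda\Big(\Big|\int v\cos\Big|^2+\Big|\int v\sin\Big|^2\Big).
\]
Equality forces $v_1=0$ and $v\in{\rm span}(e^{ix},e^{-ix})$, so that $v_2$ is constant.

By the symmetry of $\cL$, $\mathsf A\psi$ is a nonzero multiple of $\partial_xq$. An integration by parts in \eqref{eq:g} gives $g(x,y)=-2\lambda\,m(y)\cdot\int f\,\mathsf A\psi(x,\cdot)\dd\theta$, which is the stated formula.
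\end{proof}

Let us read off the behavior on diluted graphs. In case (a), $b(0)$ has positive variance, so that almost surely all zeros of $b$ are simple (Bulinskaya's lemma). On undirected graphs $\int b=0$. Hence almost surely the bump slides to a stable zero of $b$, where Theorem~\ref{th:trap} applies. On directed graphs, $\int b$ and $b-\int b$ are independent and both nondegenerate, by \eqref{eq:cov}. The bump is then trapped with positive probability, and with positive probability it travels around the ring.

In case (b), $g$ is a nonzero multiple of $\sin(x-y)$. On a directed graph the twisted state becomes a traveling wave, with a Gaussian speed of order $(nK)^{-1/2}$. On an undirected graph $b=0$.

\section{Estimates on the frozen system}\label{sec:frozen}
\subsection{Notations}
Constants $C$ depend only on $(c,\Gamma,W,q)$ and may change from line to line. We write $U\lesssim V$ for $U\leq C(\log n)^CV$. Throughout, $n$ is large and $A\geq4$. No constant depends on $A$, which is chosen last.

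Fix $r=3(p+d)+3$ and $s=4r$, and write $\la k\ra=(1+|k|^2)^{1/2}$. For a distribution $\mu$ on $\cX$, set
\[
\|\mu\|_{(j)}^2=\sum_{k\in\mathbb Z^p,\,l\in\mathbb Z^d}\la k\ra^{-2s}\la l\ra^{2j-2s}\big|\la\mu,e^{i(k\cdot x+l\cdot\theta)}\ra\big|^2,\qquad\|\mu\|=\|\mu\|_{(0)} .
\]
Let $E_j$ be the space of distributions with zero $x$-marginal and finite norm $\|\cdot\|_{(j)}$, and $E=E_0$. Test functions in the dual of $E$ are of class $C^{2r+2}$. Every $C^j$ norm of $Y[\mu]$ is at most $C_j\|\mu\|$. Hence
\begin{equation}\label{eq:Q}
Q(\mu,\mu'):=-\dv_\theta(Y[\mu]\mu')\quad\text{satisfies}\quad\|Q(\mu,\mu')\|_{(-1)}\leq C\|\mu\|\|\mu'\|.
\end{equation}
For probability measures, mollification of Lipschitz functions gives
\begin{equation}\label{eq:w1}
C^{-1}\|\mu-\mu'\|\leq w_1(\mu,\mu')\leq C\|\mu-\mu'\|^{1/(2s)}.
\end{equation}

Let $S_t$ be the semiflow of \eqref{eq:FP} on $q+E$, and $\Pi\eta=-\sum_l\la\eta,\psi_l\ra\partial_{x_l}q$. The next lemma is deterministic and is proven in Appendix~\ref{sec:PDE}.

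\begin{lemma}\label{lem:PDE}
{\rm(i)} We have $\|e^{t\cL}-\Pi\|_{E\to E}\leq Ce^{-t/C}$ and $\|e^{t\cL}\|_{E_{-1}\to E}\leq C(1+t^{-1/2})$.

{\rm(ii)} There are a tube $\cU=\{\mu\in q+E:\dist(\mu,\cM)<\delta_1\}$ and a map $\Theta:\cU\to I$, with three bounded derivatives, such that
\begin{equation}\label{eq:attract}
\|S_t\mu-q_{\Theta(\mu)}\|\leq Ce^{-t/C}\dist(\mu,\cM),\qquad t\geq0 .
\end{equation}
It commutes with translations and satisfies $\Theta(R\mu)=-\Theta(\mu)$ and $\Theta'(q)\eta=\la\eta,\psi\ra$. Moreover $\Theta'(\mu)\cV(\mu)=0$ whenever $\|\mu\|_{(2)}<\infty$.
\end{lemma}

If $\mu$ is a probability measure with $x$-marginal $\ell_n$, we set $\tilde\mu=\mu-(\ell_n-\ell)\otimes{\rm d}\theta$, which belongs to $q+E$. Since $\|\ell_n-\ell\|_{H^{-s}}\leq CN^{-s}$,
\begin{equation}\label{eq:tilde}
\|\mu-\tilde\mu\|+\|\cV(\mu)-\cV(\tilde\mu)\|\leq Cn^{-2}.
\end{equation}

\subsection{The fluctuating part of the graph}
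For a configuration $\theta\in(\T^d)^n$, define
\[
G_{ij}=\frac{\xi_{ij}}K-\frac{W(x_i-x_j)}n,\qquad z_i(\theta)=\sum_jG_{ij}\Gamma(\theta_i,\theta_j),\qquad \hnu(\theta)=\frac1n\sum_{i,j}G_{ij}\,\delta_{\zeta_i}\otimes\delta_{\zeta_j}.
\]
The drift of particle $i$ in \eqref{eq:system} is $c(\theta_i)+Y[\nu_n](\zeta_i)+z_i(\theta)$. We call the graph \emph{good} if all in-degrees and out-degrees are at most $3K$ and $\|G\|_{\ell^2\to\ell^2}\leq C_0K^{-1/2}$. For a suitable $C_0$,
\begin{equation}\label{eq:good}
\mathbb P(\text{the graph is not good})\leq Cne^{-K/C}.
\end{equation}
This follows from Chernoff's bound and from the following result \cite[Corollary 3.12 and Remark 3.13]{BvH}. If a symmetric $n\times n$ matrix has independent centered entries bounded by $1$, and the variances in each row sum to at most $v$, then its norm exceeds $C\sqrt v+t$ with probability at most $ne^{-t^2/C}$. In the directed case we apply it to the symmetric dilation. The diagonal of $G$ is $O(1/n)$.

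For a function $F$ on $(\T^d)^n$, set
\[
[F]_1=\sup_\theta\sum_i|\nabla_iF|,\qquad[F]_2=\sup_\theta\Big(n\sum_i|\nabla_iF|^2\Big)^{1/2}.
\]
Then $\osc F\leq C[F]_1\leq C[F]_2$. On a good graph, for every function $H$ on $\cX^2$,
\begin{equation}\label{eq:basic}
\frac1n\sum_i|z_i|^2\leq\frac CK,\qquad|\la\hnu,H\ra|+\big[\la\hnu,H\ra\big]_2\leq\frac C{\sqrt K}\|H\|_{C^r},
\end{equation}
and the block matrix $(G_{ij}\nabla_2\Gamma(\theta_i,\theta_j))_{i,j}$ has operator norm at most $CK^{-1/2}$. Indeed, these bounds are immediate for products of one-particle functions, and the general case follows by Fourier expansion.

With $e_\omega$ the Fourier modes of $\cX^2$, we measure distributions $\chi$ on $\cX^2$ by
\[
|\chi|_*=\sum_\omega\la\omega\ra^{-2r}|\la\chi,e_\omega\ra|,\qquad\text{so that}\qquad|\la\chi,H\ra|\leq C|\chi|_*\|H\|_{C^{2r}}.
\]
We define $\cR\chi\in E$ by $\la\cR\chi,h\ra=\la\chi,\nabla_\theta h(\zeta)\cdot\Gamma(\theta,\theta')\ra$. Then $\|\cR\chi\|\leq C|\chi|_*$, and $|\hnu|_*\leq CK^{-1/2}$ on a good graph.

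\subsection{A dimension-free gradient estimate}
Let $\mathcal B$ be the set of fields $Y:\cX\to\R^d$ with $\|Y-Y[q]\|_{C^r}\leq1$. The \emph{frozen system} with field $Y\in\mathcal B$ is the diffusion with generator
\[
\cA=\frac12\sum_i\Delta_i+\sum_iv_i(\theta)\cdot\nabla_i,\qquad v_i(\theta)=c(\theta_i)+Y(\zeta_i)+z_i(\theta).
\]
Let $P_t$ be its semigroup and $\pi=\pi^Y$ its unique invariant law. Let $P^0_t$ and $\pi^0$ be the same objects when $z$ is removed, so that the particles are independent.

\begin{proposition}\label{prop:gradient}
On a good graph, for all $Y\in\mathcal B$, $t\geq0$ and $F\in C^1$,
\[
|\nabla P_tF|^2\leq Ce^{-t/C}P_t\big(|\nabla F|^2\big).
\]
\end{proposition}

\begin{proof}
The Jacobian matrix $\nabla v$ has bounded operator norm, whence $|\nabla P_tF|^2\leq e^{Ct}P_t|\nabla F|^2$. It is thus enough to find a constant $T$ such that $|\nabla P_TF|^2\leq\frac14P_T|\nabla F|^2$. Fix $T\geq2$ and a starting point. In this proof $\theta_t$ is the frozen process and $\bP$ is its law.

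\emph{Step 1: the local fields are almost deterministic.} The crude bound above implies $\Var F(\theta_t)\leq C_T\sup|\nabla F|^2$ for $t\leq T$. We apply this to $F=\sum_jG_{ij}e^{il\cdot\theta_j}$, noting that $\sum_jG_{ij}^2\leq C/K$. Summing over the Fourier modes of $\Gamma$ gives, for every $i$,
\begin{equation}\label{eq:localfield}
\bE\Big\|\sum_jG_{ij}\big(\Gamma(\cdot,\theta_{j,t})-\bE\Gamma(\cdot,\theta_{j,t})\big)\Big\|_{C^1}^2\leq\frac{C_T}K .
\end{equation}
Define the deterministic drifts
\[
\bar v_i(t,\cdot)=c+Y(x_i,\cdot)+\sum_jG_{ij}\bE\Gamma(\cdot,\theta_{j,t}).
\]
The last sum need not be small, but $\bar v_i(t,\cdot)$ is bounded in $C^2$ independently of $i$, $t$ and $T$.

Let $J_t$ be the tangent flow: $\dot J=\nabla v(\theta_t)J$, $J_0={\rm Id}$. Let $\bar J_t$ be block diagonal, with blocks solving $\frac{\rm d}{{\rm d}t}\bar J_i=\nabla\bar v_i(t,\theta_{i,t})\bar J_i$, $\bar J_{i,0}={\rm Id}$. The two coefficient matrices differ by the sum of a matrix of norm $O(K^{-1/2})$ and a block diagonal matrix whose blocks are controlled by \eqref{eq:localfield}. For a deterministic vector $u$ we have $|(\bar J_tu)_i|\leq C_T|u_i|$, so Duhamel's formula gives $\bE|(J_T-\bar J_T)u|^2\leq C_T|u|^2/K$. Since $\nabla P_TF=\bE[J_T^\dagger\nabla F(\theta_T)]$, we obtain
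\begin{equation}\label{eq:diag}
\big|\nabla P_TF-\bE[\bar J_T^\dagger\nabla F(\theta_T)]\big|\leq C_TK^{-1/2}\big(P_T|\nabla F|^2\big)^{1/2}.
\end{equation}

\emph{Step 2: one particle.} Let $\bar P_{t,t'}$ be the transition operators of the diffusion on $\T^d$ with drift $\bar v_i$. Its transition densities over a unit time lie between $C^{-1}$ and $C$ \cite{Aro}. Use successively Bismut's formula on $[0,1]$, Doeblin's argument on $[1,T-1]$, the upper bound on the density with the $L^1$ Poincar\'e inequality, and the lower bound on the density. For $f\in C^1(\T^d)$ this gives
\begin{equation}\label{eq:one}
\begin{split}
|\nabla\bar P_{0,T}f|&\leq C\osc\bar P_{1,T}f\leq Ce^{-T/C}\osc\bar P_{T-1,T}f\\
&\leq Ce^{-T/C}\|\nabla f\|_{L^1}\leq Ce^{-T/C}\bar P_{0,T}|\nabla f|,
\end{split}
\end{equation}
with $C$ independent of $T$.

\emph{Step 3: removing a particle.} Fix $i$. Let $\mathbf Q$ be the law on $[0,T]$ of the system in which particle $i$ has drift $\bar v_i(t,\theta_i)$, and each $j\neq i$ has drift $v_j-G_{ji}\Gamma(\theta_j,\theta_i)$. Let $a_t\in\R^{nd}$ be the difference between the two drifts. Then $|a_t|\leq C$, and $\bE|a_t|^2\leq C_T/K$ by \eqref{eq:localfield} and $\sum_jG_{ji}^2\leq C/K$. The Girsanov density $L_t$ of $\mathbf Q$ with respect to $\bP$ therefore has a bounded fourth moment, and
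\[
\bE(L_T-1)^2=\bE\int_0^TL_t^2|a_t|^2\dd t\leq C_TK^{-1/2}.
\]

Under $\mathbf Q$, particle $i$ is independent of the others and $\bar J_i$ is its tangent flow. Conditioning on the other particles and applying \eqref{eq:one}, we get
\[
\big|\bE\big[L_T\,\bar J_{i,T}^\dagger\nabla_iF(\theta_T)\big]\big|\leq Ce^{-T/C}\,\bE\big[L_T|\nabla_iF(\theta_T)|\big].
\]
As $|\bar J_{i,T}|\leq C_T$, the Cauchy-Schwarz inequality yields
\[
\big|\bE\big[\bar J_{i,T}^\dagger\nabla_iF(\theta_T)\big]\big|\leq\big(Ce^{-T/C}+C_TK^{-1/4}\big)\big(P_T|\nabla_iF|^2\big)^{1/2}.
\]
We square, sum over $i$ and use \eqref{eq:diag}. The claim follows by choosing first $T$ large, then $n$ large.
\end{proof}

We record three consequences, valid on good graphs. The first is
\begin{equation}\label{eq:decay}
[P_tF]_2+\|P_tF-\pi F\|_\infty\leq Ce^{-t/C}[F]_2 .
\end{equation}
The second is the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
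\Var_\pi F=\int_0^\infty\pi\big(|\nabla P_tF|^2\big)\dd t\leq C\pi\big(|\nabla F|^2\big).
\end{equation}
For the third, note that $U_F=\int_0^\infty(P_tF-\pi F)\dd t$ solves $\cA U_F=\pi F-F$ and has $[U_F]_2\leq C[F]_2$. Integrating this equation against $\pi^0$ and using \eqref{eq:basic} gives
\begin{equation}\label{eq:pipi0}
|\pi F-\pi^0F|=\big|\pi^0(z\cdot\nabla U_F)\big|\leq CK^{-1/2}[F]_2 .
\end{equation}

\subsection{Response to a smooth field}
For $y:\cX\to\R^d$, write $y\cdot\nabla F=\sum_iy(\zeta_i)\cdot\nabla_iF$. The next lemma improves on \eqref{eq:decay} at configurations where $\hnu$ is smaller than its a priori bound.

\begin{lemma}\label{lem:response}
There is $\gamma_0\in(0,1)$ such that the following holds on a good graph. Let $Y=Y[\mu]\in\mathcal B$ with $\mu$ a probability measure, let $F=\la\hnu,H\ra$ with $\|H\|_{C^{2r+1}}\leq1$, and let $\|y\|_{C^{2r}}\leq1$. Then, for all $t$ and $\theta$,
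\[
|y\cdot\nabla P_tF|(\theta)\leq\frac{Ce^{-t/C}}{\sqrt K}\Big(\sqrt K\,|\hnu(\theta)|_*+K^{-1/2}\Big)^{\gamma_0}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:decay}, the left-hand side is at most $Ce^{-t/C}K^{-1/2}$. We show that it is also at most $Ce^{Ct}(|\hnu(\theta)|_*+K^{-1})$. A geometric mean of the two bounds, with a small weight $\gamma_0$ on the second, then gives the result.

Let $H_t$ be the image of $H$ under the semigroup of two independent particles with drift $c+Y$. Then $\|H_t\|_{C^{2r+1}}\leq Ce^{Ct}$ and $P^0_tF=\la\hnu,H_t\ra+F_t^\circ$. The correction $F^\circ_t$ comes from the terms $i=j$. It has the form $n^{-2}\sum_ih_t(\zeta_i)$ with $\|h_t\|_{C^2}\leq Ce^{Ct}$, so that $[F_t^\circ]_1+[z\cdot\nabla F^\circ_t]_1\leq Ce^{Ct}/n$. Moreover
\[
\big|y\cdot\nabla\la\hnu,H_t\ra\big|=\big|\big\la\hnu,\big(y(\zeta)\cdot\nabla_\theta+y(\zeta')\cdot\nabla_{\theta'}\big)H_t\big\ra\big|\leq Ce^{Ct}|\hnu|_* .
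\]

Next, $P_tF-P^0_tF=\int_0^tP_{t-u}(z\cdot\nabla P^0_uF)\dd u$. The absolute row sums of $\nabla v$ are bounded, so $P_t$ increases $[\cdot]_1$ by a factor at most $e^{Ct}$. It remains to prove that $[z\cdot\nabla\la\hnu,H_u\ra]_1\leq Ce^{Cu}/K$.

By Fourier expansion on $\cX^3$, it suffices to consider functions
\[
\frac1n\sum_if_1(\zeta_i)\,(G^\circ f_2)_i\,(Gf_3)_i,
\]
where $G^\circ$ is $G$ or $G^\dagger$, and $f_2,f_3$ stand for the vectors $(f_2(\zeta_j))_j$, $(f_3(\zeta_j))_j$. Whichever of the three functions is differentiated, two factors $G$ remain. By the Cauchy-Schwarz inequality, the seminorm $[\cdot]_1$ is at most $\|G\|^2\sum_k\|\nabla f_k\|_\infty\prod_{l\neq k}\|f_l\|_\infty$. This is summable over the modes.
\end{proof}

\subsection{Concentration with respect to the graph}
We use the following moment inequality \cite[Theorem 2]{BBLM}. Let $Z$ be a function of independent variables $(\xi_e)$, let $Z^{(e)}$ be obtained by resampling $\xi_e$, and let $V=\sum_e\mathbb E[(Z-Z^{(e)})^2\mid\xi]$. Then, with a universal constant,
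\begin{equation}\label{eq:BBLM}
\|Z-\mathbb EZ\|_{L^a}\leq C\sqrt a\,\|\sqrt V\|_{L^a},\qquad a\geq2 .
\end{equation}

\begin{lemma}\label{lem:conc}
Let $Y\in\mathcal B$, $H$ and the real numbers $g_{ij}$ be deterministic, with $\|H\|_{C^r}\leq1$. Write $H_{ij}=H(\zeta_i,\zeta_j)$ and
\[
Z=\pi\big(\la\hnu,H\ra\big)-\frac1n\sum_{i\neq j}G_{ij}g_{ij},\qquad\Delta=\max_{i\neq j}|\pi^0(H_{ij})-g_{ij}|.
\]
Then, for $a=10\log n$, we have $\|Z-\mathbb EZ\|_{L^a(\mathbb P)}\lesssim(nK)^{-1/2}(K^{-1/2}+\Delta)$.
\end{lemma}

\begin{proof}
We may assume that $H$ is real. Fix a good graph and flip the edge $(i,j)$. In the undirected case $(j,i)$ is flipped as well, and each bound below is added to its counterpart with $i$ and $j$ exchanged.

The new generator is $\cA+u\cdot\nabla$, where $u$ is supported on coordinate $i$ and $|u|\leq C/K$. Let $\pi'=h\pi$ be its invariant law. From $\pi'(\cA h+u\cdot\nabla h)=0$ and $\pi(\cA(h^2))=0$ we get $\frac12\pi(|\nabla h|^2)=\pi(h\,u\cdot\nabla h)$. Hence $\pi(|\nabla h|^2)\leq CK^{-2}\pi(h^2)$, and \eqref{eq:poincare} gives $\Var_\pi h\leq CK^{-2}$.

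Let $F=\la\hnu,H\ra$ and $U=U_F$, both for the original graph. Then $(\pi'-\pi)F=\pi(h\,u\cdot\nabla U)$ and $|(\pi'-\pi)H_{ij}|\leq C/K$. With $d_{ij}=(\pi-\pi^0)H_{ij}$, the flip therefore changes $Z$ by at most
\[
\frac{|d_{ij}|+\Delta+C/K}{nK}+\frac CK\,\pi\big(|\nabla_iU|^2\big)^{1/2}.
\]

Resampling flips the edge with probability at most $w_{ij}=\xi_{ij}+\rho_n$, and the row and column sums of $(w_{ij})$ are at most $4K$. Since $\sum_i|\nabla_iU|^2\leq C/(nK)$, we find
\[
V\leq\frac C{nK}\Big(S+\Delta^2+\frac1K\Big),\qquad S:=\frac1{nK}\sum_{i\neq j}w_{ij}d_{ij}^2 .
\]
Now $S=(\pi-\pi^0)F'$ with $F'=(nK)^{-1}\sum_{i\neq j}w_{ij}d_{ij}H_{ij}$. The Cauchy-Schwarz inequality gives $[F']_2\leq C\sqrt S$, so $S\leq C/K$ by \eqref{eq:pipi0}.

On an arbitrary graph, $V\leq Cn^4(1+\Delta)^2$. By \eqref{eq:good} and $K\geq(\log n)^4$, the graphs that are not good contribute $O(n^{-10}(1+\Delta))$ to $\|\sqrt V\|_{L^a}$. We conclude by \eqref{eq:BBLM}.
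\end{proof}

\subsection{The corrected pattern}
When $K\ll\sqrt n$, dilution may deform the pattern by much more than the thermal fluctuations do. We construct the deformed pattern without expanding it. Below, $\pi(\nu_n)$ and $\pi(\hnu)$ are the means under $\pi$ of the empirical measure and of $\hnu$.

\begin{lemma}\label{lem:qn}
There is a deterministic $R$-invariant probability measure $q^n$, with $x$-marginal $\ell_n$, such that $\|q^n-q\|\leq CK^{-1/2}$ and $q^n=\mathbb E\,\pi^{Y[q^n]}(\nu_n)$. The measure $\hat q=\mathbb E\,\pi^{Y[q^n]}(\hnu)$ is invariant under $R\times R$, and
\begin{equation}\label{eq:qn}
\cV(q^n)+\cR\hat q=0,\qquad|\hat q|_*\leq C/K .
\end{equation}
\end{lemma}

\begin{proof}
For $Y\in\mathcal B$, let $\mu^Y$ be the measure with $x$-marginal $\ell$ whose conditional law at $x$ is invariant for the one-particle diffusion with drift $c+Y(x,\cdot)$. It depends smoothly on $Y$, and $q=\mu^{Y_*}$ for $Y_*=Y[q]$. By \eqref{eq:pipi0}, \eqref{eq:good} and a Riemann sum estimate,
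\begin{equation}\label{eq:muY}
\|\mathbb E\,\pi^Y(\nu_n)-\mu^Y\|\leq C(K^{-1/2}+N^{-1})\leq CK^{-1/2}.
\end{equation}

Consider $\mathsf T(Y)=Y[\mu^Y]$ and $\mathsf T_n(Y)=Y[\mathbb E\,\pi^Y(\nu_n)]$. These maps are continuous and compact in $C^r$. They preserve the subspace of symmetric fields, $Y\circ R=\iota Y$, since the law of the graph is invariant under $x\mapsto-x$. We work in this subspace.

The operator $\mathsf D=\mathsf T'(Y_*)$ is compact. Suppose that $y=\mathsf Dy$, and let $\eta$ be the derivative of $\mu^Y$ at $Y_*$ in the direction $y$. Then $y=Y[\eta]$, $\eta$ is smooth, $\cL\eta=0$ and $R\eta=\eta$. The kernel of $\cL$ consists of functions that are odd under $R$, so $\eta=0$ and $y=0$. Thus ${\rm Id}-\mathsf D$ is invertible.

By \eqref{eq:muY}, the compact map
\[
y\longmapsto({\rm Id}-\mathsf D)^{-1}\big(\mathsf T_n(Y_*+y)-Y_*-\mathsf Dy\big)
\]
has values of norm at most $C(K^{-1/2}+\|y\|_{C^r}^2)$. Schauder's theorem gives a fixed point in the ball of radius $2CK^{-1/2}$. Then $Y=Y_*+y$ satisfies $\mathsf T_n(Y)=Y$, and we take $q^n=\mathbb E\,\pi^Y(\nu_n)$.

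The identity in \eqref{eq:qn} is $\mathbb E\,\pi(\cA\la\nu_n,h\ra)=0$. The bound follows from \eqref{eq:good}, \eqref{eq:basic} and \eqref{eq:pipi0}, because only the diagonal of $G$ contributes to $\mathbb E\,\pi^0(\hnu)$.
\end{proof}

For $\varphi\in\Lambda_n$, let $q^n_\varphi$ and $\hat q_\varphi$ be the translates of $q^n$ and $\hat q$. Let $P^\varphi_t$ and $\pi_\varphi$ refer to the frozen system with field $Y[q^n_\varphi]$. The law of the graph is invariant under lattice translations, so $\hat q_\varphi=\mathbb E\,\pi_\varphi(\hnu)$. Translations multiply Fourier coefficients by phases, whence
\begin{equation}\label{eq:transl}
\|q^n_\varphi-q^n_{\varphi'}\|+\sqrt K\,|\hat q_\varphi-\hat q_{\varphi'}|_*\leq C|\varphi-\varphi'| .
\end{equation}
The point $\Theta(\tilde q^{\,n})$ is close to $0$ and equal to its opposite. It is therefore $0$, and $\Theta(\tilde q^{\,n}_\varphi)=\varphi$.

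When $\tilde\mu\in\cU$, let $\psi_\mu:\cX\to\R^p$ be the function with zero $\theta$-mean that represents $\Theta'(\tilde\mu)$. Set
\[
H_\mu(\zeta,\zeta')=\nabla_\theta\psi_\mu(\zeta)\Gamma(\theta,\theta'),\qquad F_\varphi=\la\hnu,H_{q^n_\varphi}\ra .
\]
The map $\mu\mapsto H_\mu\in C^{2r+1}$ is bounded and has a bounded derivative.

\begin{proposition}\label{prop:typical}
Almost surely, for all large $n$, the graph is good, $\|b_n\|_{C^1}\lesssim1$, and for all $\varphi\in\Lambda_n$
\begin{equation}\label{eq:typical}
|\pi_\varphi(\hnu)-\hat q_\varphi|_*\lesssim(nK)^{-1/2},\qquad\big|\sqrt{nK}\,\pi_\varphi(F_\varphi)-b_n(\varphi)\big|\lesssim K^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We claim that \eqref{eq:typical} holds in $L^a(\mathbb P)$ for $a=10\log n$. By translation invariance we may take $\varphi=0$. For the first bound, apply Lemma~\ref{lem:conc} to each Fourier mode with $g_{ij}=0$, and sum.

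For the second, apply it to the components of $H=H_{q^n}$ with $g_{ij}=g(x_i,x_j)$. Since $\|q^n-q\|\leq CK^{-1/2}$, definition \eqref{eq:g} gives $\Delta\leq CK^{-1/2}$. Furthermore $\psi_{q^n}\circ R=-\psi_{q^n}$, so $H$ is odd under $R\times R$. Hence $\mathbb EZ=\la\hat q,H\ra=0$, and the claim follows.

By Markov's inequality, each bound in \eqref{eq:typical} fails with probability at most $n^{-10}$. The bound on $b_n$ follows, with the same probability, from Bernstein's inequality on a polynomially fine grid and the trivial estimate $\|b_n\|_{C^2}\leq Cn^2$. A union bound over $\varphi$, \eqref{eq:good} and the Borel-Cantelli lemma finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}
Fix a graph satisfying the conclusions of Proposition~\ref{prop:typical}. Now $\theta_t$ is the solution of \eqref{eq:system}, and $\hnu_t=\hnu(\theta_t)$. Set
\[
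\gamma=\min\Big(\frac{\gamma_0}{16},\frac1{32s}\Big),\qquad\varepsilon=K^{-1/4},\qquad m=(\log n)^2,\qquad t_k=km,\qquad J=\lceil\sqrt{nK}/m\rceil .
\]
We choose $A$ so large that $K^\gamma$ dominates each of the finitely many powers of $\log n$ that occur below. An event is called \emph{negligible} if its probability is at most $C\exp(-K^{2\gamma}\sqrt{n/K})$. A union of $CT_n^2$ negligible events has probability at most $1/T_n$.

\subsection{Two decompositions}
By It\^o's formula,
\begin{equation}\label{eq:ito}
{\rm d}\nu_{n,t}=\big(\cV(\nu_{n,t})+\cR\hnu_t\big)\dd t+{\rm d}M_t,\qquad\la M_t,h\ra=\frac1n\sum_i\int_0^t\nabla_\theta h(\zeta_{i,u})\cdot{\rm d}B_{i,u}.
\end{equation}

When $\tilde\nu_{n,t}\in\cU$, we put $\Phi_t=\Theta(\tilde\nu_{n,t})$. Let $\varphi_k$ be a point of $\Lambda_n$ nearest to $\Phi_{t_k}$, and $\varphi_k=0$ if $\Phi_{t_k}$ is not defined. Since $p\leq2$, we have $|\varphi_k-\Phi_{t_k}|\leq Cn^{-1/2}$. Write
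\[
\eta^k_t=\nu_{n,t}-q^n_{\varphi_k}\in E .
\]
The generator of \eqref{eq:system} is that of the frozen system at $\varphi_k$, plus $Y[\eta^k_t]\cdot\nabla$. It\^o's formula for $u\mapsto P^{\varphi_k}_{t-u}F(\theta_u)$ thus gives, for $t\geq t_k$,
\begin{equation}\label{eq:duhamel}
F(\theta_t)=P^{\varphi_k}_{t-t_k}F(\theta_{t_k})+\int_{t_k}^t\big(Y[\eta^k_u]\cdot\nabla P^{\varphi_k}_{t-u}F\big)(\theta_u)\dd u+N^k_t(F).
\end{equation}
Here $N^k_t(F)=\int_{t_k}^t\nabla P^{\varphi_k}_{t-u}F(\theta_u)\cdot{\rm d}B_u$ has bracket at most $C[F]_2^2/n$, by \eqref{eq:decay}. We use \eqref{eq:duhamel} only for $t\in[t_{k+1},t_{k+2}]$. Its first term is then $\pi_{\varphi_k}(F)+O(n^{-10}[F]_2)$.

\subsection{Control of the noise}
Define the $\cF_{t_{k+2}}$-measurable variables
\[
Z_k=1+\sqrt n\sup_{t_k\leq t\leq t_{k+2}}\|M_t-M_{t_k}\|_{(2)}+\sqrt{nK}\int_{t_{k+1}}^{t_{k+2}}|N^k_t(\hnu)|_*\dd t,
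\]
\[
Z'_k=\int_{t_{k+1}}^{t_{k+2}}N^k_t(F_{\varphi_k})\dd t .
\]
The supremum of a continuous martingale with bracket at most $v$ has subgaussian norm at most $C\sqrt v$. We apply this to each Fourier mode and use the triangle inequality for that norm. Conditionally on $\cF_{t_k}$, the subgaussian norms of $Z_k$ and $\sqrt{nK}Z'_k$ are then $\lesssim1$, and $Z'_k$ is centered.

Let $\Omega_1$ be the event that, for all $k\leq T_n$ and all sets $\mathcal J$ of at most $J$ consecutive integers in $[0,T_n]$,
\begin{equation}\label{eq:omega}
Z_k\leq\sqrt n\,\varepsilon,\qquad\sum_{k\in\mathcal J}Z_k\lesssim J,\qquad\Big|\sum_{k\in\mathcal J}Z'_k\Big|\leq K^{-2\gamma}.
\end{equation}
In the sums, treat even and odd indices separately and apply the exponential Markov inequality. For some $L\lesssim1$, the three conditions fail with probabilities at most
\[
Ce^{-nK^{-1/2}/L},\qquad Ce^{-J},\qquad Ce^{-K^{-4\gamma}\sqrt{nK}/L},
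\]
respectively. These events are negligible. From now on we work on $\Omega_1$, with times $t\leq2T_n$.

\subsection{Proximity to the pattern}
Set
\[
a_k=n^{-1/2}+\sup_{t_k\leq t\leq t_{k+1}}\|\eta^k_t\| .
\]

\begin{lemma}\label{lem:rough}
If $\delta_0$ is small enough, then $\tilde\nu_{n,t}\in\cU$ for all $t\leq2T_n$. For $t\geq m$ and $k\geq1$,
\begin{equation}\label{eq:rough}
\|\nu_{n,t}-q_{\Phi_t}\|\leq C\varepsilon,\qquad w_1(\nu_{n,t},q_{\Phi_t})\leq CK^{-4\gamma},\qquad a_k\lesssim\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:attract}, there is a constant $T_0$ such that $S_{T_0}$ halves the distance to $\cM$. By \eqref{eq:tilde} and \eqref{eq:ito}, $\tilde\nu_n$ solves \eqref{eq:FP} with a forcing of norm $O(K^{-1/2})$ and the noise ${\rm d}M$. On an interval of length $T_0$, an integration by parts bounds the stochastic convolution with the heat semigroup by a constant times the oscillation of $M$ in $E_2$. This oscillation is at most $2\varepsilon$. Using \eqref{eq:Q} and the singular Gr\"onwall lemma, we get
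\[
\sup_{u\leq T_0}\|\tilde\nu_{n,t+u}-S_u\tilde\nu_{n,t}\|\leq C\varepsilon\qquad\text{whenever }\tilde\nu_{n,t}\in\cU .
\]
By induction, $\dist(\tilde\nu_{n,t},\cM)\leq C(\delta_0e^{-t/C}+\varepsilon)<\delta_1$. With \eqref{eq:attract} and \eqref{eq:w1}, this gives the first two bounds. After time $m$, the process moves by $O(\varepsilon)$ on each interval of length $T_0$. Since $\|\eta^k_{t_k}\|\leq C\varepsilon$, the third bound follows.
\end{proof}

As $\Theta(\tilde q^{\,n}_{\varphi_k})=\varphi_k$, we have for $k\geq1$
\begin{equation}\label{eq:jump}
|\varphi_{k+1}-\varphi_k|\leq C\big(\|\eta^k_{t_{k+1}}\|+n^{-1/2}\big).
\end{equation}
By \eqref{eq:transl}, it follows that $\|\eta^k_t\|\leq C(a_k+a_{k+1})$ on $[t_k,t_{k+2}]$. Apply \eqref{eq:duhamel} to the Fourier coefficients of $\hnu$, and use \eqref{eq:basic}, \eqref{eq:decay} and \eqref{eq:typical}. For $k\geq1$ this gives
\begin{equation}\label{eq:forcing}
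\int_{t_{k+1}}^{t_{k+2}}|\hnu_t-\hat q_{\varphi_k}|_*\dd t\lesssim K^{-1/2}\big(a_k+a_{k+1}+n^{-1/2}Z_k\big).
\end{equation}
In particular, by \eqref{eq:qn}, \eqref{eq:omega} and \eqref{eq:rough},
\begin{equation}\label{eq:small}
\int_{t_k}^{t_{k+1}}\sqrt K\,|\hnu_t|_*\dd t\lesssim\varepsilon,\qquad k\geq2 .
\end{equation}

We now show that, on average over time, the distance to the corrected pattern is that of the thermal fluctuations.

\begin{lemma}\label{lem:sharp}
If $\mathcal J$ consists of at most $J$ consecutive integers $k\geq\log n$, then $\sum_{k\in\mathcal J}a_k\lesssim Jn^{-1/2}$.
\end{lemma}

\begin{proof}
Let $k\geq2$, $\varphi=\varphi_k$ and $\eta=\eta^k$. Let $\cL_\varphi$ and $\Pi_\varphi$ be the translates of $\cL$ and $\Pi$. Subtracting \eqref{eq:qn} from \eqref{eq:ito} gives
\[
{\rm d}\eta=\Big(\cL_\varphi\eta+Q(\eta,\nu_n-q_\varphi)+Q(q^n_\varphi-q_\varphi,\eta)+\cR(\hnu-\hat q_\varphi)\Big)\dd t+{\rm d}M .
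\]
We write this in mild form on $[t_k,t_{k+1}]$ and use Lemma~\ref{lem:PDE}(i). The quadratic terms are controlled by \eqref{eq:Q} and \eqref{eq:rough}. The graph term is controlled by \eqref{eq:forcing} at index $k-1$, together with \eqref{eq:transl} and \eqref{eq:jump}. The stochastic convolution is integrated by parts. We obtain
\begin{equation}\label{eq:mild}
\sup_{t_k\leq t\leq t_{k+1}}\big\|\eta_t-e^{(t-t_k)\cL_\varphi}\eta_{t_k}\big\|\lesssim\omega_k:=\varepsilon(a_k+a_{k-1})+n^{-1/2}(Z_k+Z_{k-1}).
\end{equation}

By Taylor's formula,
\[
\Phi_{t_k}-\varphi=\Theta(\tilde q^{\,n}_\varphi+\eta_{t_k})-\Theta(\tilde q^{\,n}_\varphi)=\Theta'(q_\varphi)\eta_{t_k}+O\big((K^{-1/2}+a_k)a_k\big).
\]
Hence $\|\Pi_\varphi\eta_{t_k}\|\lesssim n^{-1/2}+\varepsilon a_k$. Since $\|e^{m\cL_\varphi}-\Pi_\varphi\|\leq n^{-10}$, inequality \eqref{eq:mild} gives $\|\eta^k_{t_{k+1}}\|\lesssim\omega_k$. By \eqref{eq:jump} and \eqref{eq:transl}, also $\|\eta^{k+1}_{t_{k+1}}\|\lesssim\omega_k$. Applying \eqref{eq:mild} on the next interval, we conclude that $a_{k+1}\lesssim\omega_k+\omega_{k+1}$.

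The factor $\varepsilon$ absorbs the powers of $\log n$. So, for some $L\lesssim1$,
\[
a_{k+1}\leq\tfrac1{12}(a_k+a_{k-1})+Ln^{-1/2}(Z_{k+1}+Z_k+Z_{k-1}).
\]
By induction, $a_k\lesssim2^{-k}+n^{-1/2}\sum_{l=0}^k2^{-l}Z_{k-l}$. It remains to sum over $k\in\mathcal J$, using \eqref{eq:omega} for each $l$.
\end{proof}

\subsection{Averaging the graph term}
\begin{lemma}\label{lem:average}
For $0\leq t\leq t'\leq T_n$ with $t'-t\leq\sqrt{nK}$,
\[
\Big|\int_t^{t'}\Big(\la\hnu_u,H_{\nu_{n,u}}\ra-\frac{b_n(\Phi_u)}{\sqrt{nK}}\Big)\dd u\Big|\lesssim K^{-2\gamma}.
\]
\end{lemma}

\begin{proof}
The integrand is $\lesssim K^{-1/2}$, so intervals of total length $\lesssim1$ can be ignored. We may thus suppose that $[t,t']$ is the union of the intervals $[t_{k+1},t_{k+2}]$, $k\in\mathcal J$, with $\mathcal J$ as in Lemma~\ref{lem:sharp}.

Fix such a $k$. By \eqref{eq:small},
\[
\int_{t_{k+1}}^{t_{k+2}}\big|\la\hnu_u,H_{\nu_{n,u}}\ra-F_{\varphi_k}(\theta_u)\big|\dd u\lesssim K^{-1/2}\varepsilon\,(a_k+a_{k+1}).
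\]
Next, integrate \eqref{eq:duhamel} with $F=F_{\varphi_k}$ over $[t_{k+1},t_{k+2}]$. By Lemma~\ref{lem:response}, Jensen's inequality and \eqref{eq:small}, the middle term contributes at most
\[
\frac{C(a_k+a_{k+1})}{\sqrt K}\int_{t_k}^{t_{k+2}}\big(\sqrt K\,|\hnu_u|_*+K^{-1/2}\big)^{\gamma_0}\dd u\lesssim K^{-1/2-4\gamma}(a_k+a_{k+1}).
\]
Therefore
\[
\Big|\int_{t_{k+1}}^{t_{k+2}}\la\hnu_u,H_{\nu_{n,u}}\ra\dd u-m\,\pi_{\varphi_k}(F_{\varphi_k})-Z'_k\Big|\lesssim K^{-1/2-4\gamma}(a_k+a_{k+1}).
\]

By Lemma~\ref{lem:sharp}, the right-hand sides sum over $\mathcal J$ to $\lesssim K^{-1/2-4\gamma}Jn^{-1/2}\lesssim K^{-4\gamma}$. The sum of the $Z'_k$ is controlled by \eqref{eq:omega}. Finally, for $u\in[t_{k+1},t_{k+2}]$ we have $|\Phi_u-\varphi_k|\lesssim\varepsilon$, so Proposition~\ref{prop:typical} gives $|\sqrt{nK}\,\pi_{\varphi_k}(F_{\varphi_k})-b_n(\Phi_u)|\lesssim\varepsilon$. The lemma follows.
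\end{proof}

\subsection{Conclusion}
Lift $\Phi$ to $\R^p$ and apply It\^o's formula until $\tilde\nu_n$ leaves $\cU$. By Lemma~\ref{lem:PDE}(ii) and \eqref{eq:tilde}, the term $\cV$ in \eqref{eq:ito} contributes $O(n^{-2})$. Hence
\begin{equation}\label{eq:phase}
{\rm d}\Phi_t=\Big(\la\hnu_t,H_{\nu_{n,t}}\ra+\frac{\mathcal I_t}n+O(n^{-2})\Big)\dd t+{\rm d}\mathcal N_t .
\end{equation}
Here $\mathcal N$ is a martingale with bracket $n^{-1}D_t\dd t$, and
\[
D_t=\int\nabla_\theta\psi_{\nu_{n,t}}(\nabla_\theta\psi_{\nu_{n,t}})^\dagger\dd\nu_{n,t},\qquad\mathcal I_t=\frac12\sum_{l=1}^d\int\Theta''(\tilde\nu_{n,t})\big[\partial_{\theta^l}\delta_\zeta,\partial_{\theta^l}\delta_\zeta\big]\,\nu_{n,t}({\rm d}\zeta).
\]

Replace $\nu_{n,t}$ and $\tilde\nu_{n,t}$ by $q$ in these two expressions. The first becomes $D$. The second becomes $0$, because $\Theta\circ R=-\Theta$ makes the integrand odd under $R$. By translation, the same holds at every $q_\varphi$. Both integrands are Lipschitz in $\zeta$ and in $\tilde\nu_{n,t}$, so \eqref{eq:rough} gives
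\begin{equation}\label{eq:coeff}
|D_t-D|+|\mathcal I_t|\leq CK^{-4\gamma},\qquad t\geq m .
\end{equation}
Before time $m$, both quantities are bounded.

We may assume that $\delta_1$ was chosen so small that $D_t\geq D/2$ as long as $\tilde\nu_{n,t}\in\cU$. Define $\beta'_t=\sqrt n\int_0^tD_u^{-1/2}\dd\mathcal N_u$ up to the exit time from $\cU$, and continue it afterwards with the increments of $p$ coordinates of $B$. By L\'evy's theorem, $\beta_\tau=(nK)^{-1/4}\beta'_{\tau\sqrt{nK}}$ is a standard Brownian motion.

On $\Omega_1$, the bracket of $\mathcal N-n^{-1/2}D^{1/2}\beta'$ increases by $\lesssim K^{-8\gamma}\sqrt{K/n}$ over each interval $[j\sqrt{nK},(j+1)\sqrt{nK}]$ that meets $[0,T_n]$. By the exponential martingale inequality, the event that $\Omega_1$ holds and this martingale oscillates by more than $K^{-2\gamma}$ on such an interval is negligible. Removing these events from $\Omega_1$ leaves an event $\Omega_2$ with $\bP(\Omega_2)\geq1-1/T_n$.

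Write $\bar\Phi_\tau=\Phi_{\tau\sqrt{nK}}$ and
\[
\mathcal E_\tau=\bar\Phi_\tau-\Phi_0-\int_0^\tau b_n(\bar\Phi_u)\dd u-\rho_n^{1/4}D^{1/2}\beta_\tau,
\]
with $\mathcal E_\tau=0$ for $\tau<0$. We combine \eqref{eq:phase}, \eqref{eq:coeff} and Lemma~\ref{lem:average}, recalling that $\sqrt{nK}\leq n$. On $\Omega_2$ this gives $|\mathcal E_\tau-\mathcal E_{\tau'}|\lesssim K^{-2\gamma}$ for all $\tau,\tau'\leq T_n/\sqrt{nK}$ with $|\tau-\tau'|\leq1$. Set
\[
X_\tau=\bar\Phi_\tau-\mathcal E_\tau+\int_{\tau-1}^\tau\mathcal E_u\dd u,\qquad e_\tau=b_n(\bar\Phi_\tau)-b_n(X_\tau)+\mathcal E_\tau-\mathcal E_{\tau-1}.
\]
These processes are adapted and satisfy \eqref{eq:reduced}. On $\Omega_2$ we have $|X_\tau-\bar\Phi_\tau|+|e_\tau|\lesssim K^{-2\gamma}$.

After the first time at which $|e_\tau|=K^{-\gamma}$ or $\tilde\nu_n$ leaves $\cU$, redefine $e$ to be $0$ and continue $X$ by \eqref{eq:reduced}. On $\Omega_2$ this does not happen before time $T_n/\sqrt{nK}$, and \eqref{eq:main} follows from \eqref{eq:rough}. The last assertion of the theorem holds because $X_0=\Theta(\tilde\nu_{n,0})$. \qed

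\section{Proofs of the scaling limit and of the Arrhenius law}\label{sec:consequences}
\subsection{Proof of Theorem~\ref{th:scaling}}
The field \eqref{eq:bn} is a sum over edges of independent centered terms of size $O((nK)^{-1/2})$. Its covariance is a Riemann sum that converges to \eqref{eq:cov}. Lindeberg's theorem gives the convergence of its finite-dimensional laws. The quantity $\mathbb E\|b_n\|_{H^3(I)}^2$ is bounded and $H^3(I)$ embeds compactly in $C^1(I)$. Hence $b_n\to b$ in law in $C^1$.

Given the graph, $\beta$ is a Brownian motion, so it is independent of $b_n$. By Gr\"onwall's lemma, the solution of \eqref{eq:reduced} on a bounded interval is a continuous function of $(X_0,b_n,e,\rho_n^{1/4}\beta)$. Thus $(b_n,X)$ converges in law to the pair described by \eqref{eq:limit}, and \eqref{eq:main} concludes the proof. \qed

\subsection{Proof of Theorem~\ref{th:trap}}
Put $\epsilon=\sqrt{\rho_n}$, $V(x)=-\frac2D\int_\alpha^xb$ and $V_*=\min(V(\alpha_-),V(\alpha_+))$. The horizon $T_n/\sqrt{nK}$ exceeds $e^{C/\epsilon}$ for every $C$. On the event in \eqref{eq:main}, the minimizers of $\varphi\mapsto w_1(\nu_{n,t},q_\varphi)$ are uniformly close to $X_{t/\sqrt{nK}}$. The hypotheses on the arc persist, and $V_*$ changes continuously, when $\alpha_\pm$ are moved slightly. It therefore suffices to show that the exit time $\sigma$ of $X$ from $(\alpha_-,\alpha_+)$ satisfies $\epsilon\log\sigma\to V_*$.

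The drift of $X$ is $b(X_\tau)+e'_\tau$, where $|e'_\tau|\leq\delta$ for a deterministic $\delta=\delta_n\to0$.

\emph{Lower bound.} Fix a small $\kappa>0$ and let $f=e^{(1-\kappa)V/\epsilon}$. The drift of $f(X_\tau)$ is
\[
(1-\kappa)f\Big(\frac D2V''+\frac1\epsilon\Big(e'V'-\frac{\kappa D}2V'^2\Big)\Big).
\]
For large $n$, it is negative where $V\geq\kappa$ and at most $C\epsilon^{-1}e^{\kappa/\epsilon}$ elsewhere on the arc. On bounded time intervals, $X$ converges to the solution of $\dot x=b(x)$. So there is a constant $\tau_0$ such that, with probability tending to one, $\sigma>\tau_0$ and $V(X_{\tau_0})\leq\kappa$. Optional stopping then gives
\[
\bP(\sigma\leq\tau)\leq o(1)+(1+C\tau/\epsilon)\,e^{(\kappa-(1-\kappa)V_*)/\epsilon}.
\]
As $\kappa$ is arbitrary, $\bP(\sigma\leq e^{v/\epsilon})\to0$ for every $v<V_*$.

\emph{Upper bound.} We may assume that $V_*=V(\alpha_+)$, the other case being symmetric. Let $V_\delta(x)=V(x)+2\delta x/D$, and define $f$ by $f(\alpha_-)=0$ and
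\[
f'(x)=\frac2{\epsilon D}\int_{\alpha_-}^xe^{(V_\delta(x)-V_\delta(y))/\epsilon}\dd y .
\]
Then $f'\geq0$ and $\frac{\epsilon D}2f''+(b-\delta)f'=1$. The drift of $f(X_\tau)$ is therefore at least $1$ before time $\sigma$. Since $\max_{y\leq x}(V(x)-V(y))=V_*$, we get
\[
\bE\sigma\leq\sup f\leq C\epsilon^{-1}e^{(V_*+C\delta)/\epsilon},
\]
and Markov's inequality finishes the proof. \qed

\appendix
\section{Stability results for the nonlinear Fokker-Planck equation}\label{sec:PDE}
We prove Lemma~\ref{lem:PDE} and the existence of $\psi$. The arguments are of a classical type; see \cite{Fal,Hen}.

\subsection{The linearized semigroup}
The operator $\cL$ is the sum of $\frac12\Delta_\theta$ and of an operator bounded from $E_j$ to $E_{j-1}$ for every $j$. It thus generates an analytic semigroup, with $\|e^{t\cL}\|_{E_{-1}\to E}\leq Ct^{-1/2}$ for $t\leq1$. Write $\cL=\cL_0+Q(\cdot,q)$. The second operator is compact on $E$ and takes values in smooth functions.

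The semigroup $e^{t\cL_0}$ decays exponentially on $E$, whatever the integer $s$. Indeed, its dual acts for each $x$ by the semigroup $P^x_t$ of the diffusion with drift $c+Y[q](x,\cdot)$. On $H^s(\T^d)$ modulo constants, $P^x_t$ decays exponentially, uniformly in $x$, by Doeblin's argument and parabolic smoothing. Its $x$-derivatives decay as well, by iterating the formula
\[
\partial_xP^x_t=\int_0^tP^x_{t-u}\big(\partial_xY[q]\cdot\nabla_\theta\big)P^x_u\dd u .
\]

A compact perturbation of the generator of an exponentially stable semigroup generates a quasi-compact semigroup. Such a semigroup is the sum of an exponentially decaying part and of its restrictions to finitely many finite-dimensional generalized eigenspaces, with eigenvalues in $\{{\rm Re}\geq0\}$ \cite[\S V.3]{EN}. These eigenspaces consist of smooth functions, because the resolvent of $\cL_0$ preserves smoothness in that half-plane, by elliptic regularity with a parameter.

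Assumption~\ref{ass:stable} now shows that $e^{t\cL}$ converges exponentially to a projection onto the span of the $\partial_{x_l}q$. Its coefficients define $\psi$, which is smooth since $s$ can be taken arbitrarily large. This proves (i).

\subsection{The asymptotic phase}
For $\mu=q+\eta$, equation \eqref{eq:FP} reads $\partial_t\eta=\cL\eta+Q(\eta,\eta)$. By \eqref{eq:Q}, it defines a local semiflow on $E$ that is smooth in the initial condition \cite[\S3.4]{Hen}. Choose $T_0$ such that $e^{T_0\cL}$ has norm at most $1/4$ on $\ker\Pi$.

Near $q$, use the smooth coordinates $\mu=q_\varphi+v$ with $v\in\ker\Pi$. In these coordinates
\[
S_{T_0}(\varphi,v)=\big(\varphi+f_1(\varphi,v),\,f_2(\varphi,v)\big),
\]
where $f_1$ and $f_2$ vanish for $v=0$, and $\|\partial_vf_2\|\leq1/2$ near the origin. The iterates of a point close to the origin satisfy $\|v_j\|\leq2^{-j}\|v_0\|$ and $|\varphi_{j+1}-\varphi_j|\leq C\|v_j\|$. We put $\Theta=\lim_j\varphi_j$. Since $\|v_0\|\leq C\dist(\mu,\cM)$, this gives \eqref{eq:attract}.

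Let $\partial$ denote the derivative of order $k\leq3$ with respect to $(\varphi_0,v_0)$. The chain rule gives
\begin{align*}
\|\partial\varphi_{j+1}-\partial\varphi_j\|&\leq C2^{-j}\|\partial\varphi_j\|+C\|\partial v_j\|+\sigma_j,\\
\|\partial v_{j+1}\|&\leq C2^{-j}\|\partial\varphi_j\|+\tfrac12\|\partial v_j\|+\sigma_j .
\end{align*}
Here $\sigma_j$ collects products of derivatives of lower order. Each product contains $v_j$ or one of its derivatives, so $\sigma_j$ is exponentially small, by induction on $k$. It follows in turn that $\|\partial\varphi_j\|+2C\|\partial v_j\|$ is bounded, that $\partial v_j$ decays exponentially, and that $\partial\varphi_j$ converges uniformly. Hence $\Theta$ has three bounded derivatives near $q$.

Translations and $R$ are isometries that commute with $S_t$. This extends $\Theta$ to a tube and proves its equivariance. Differentiating $\Theta(S_t\mu)=\Theta(\mu)$ at $t=0$ gives $\Theta'(\mu)\cV(\mu)=0$ when $\|\mu\|_{(2)}<\infty$. Differentiating it in $\mu$ at $q$ and letting $t\to\infty$ gives $\Theta'(q)=\Theta'(q)\Pi$. Since $\Theta(q_\varphi)=\varphi$, we conclude that $\Theta'(q)\eta=\la\eta,\psi\ra$. \qed

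\begin{thebibliography}{99}

\bibitem{AN1} Z.~Agathe-Nerine. Long-term stability of interacting Hawkes processes on random graphs. \emph{Electron. J. Probab.}, 28, 2023.

\bibitem{AN2} Z.~Agathe-Nerine. Stability of wandering bumps for Hawkes processes interacting on the circle. \emph{Stochastic Process. Appl.}, 2025.

\bibitem{Aro} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 22:607--694, 1968.

\bibitem{AM} D.~Avitabile and J.~MacLaurin. Neural fields and noise-induced patterns in neurons on large disordered networks. arXiv:2408.12540, 2024.

\bibitem{BvH} A.~S. Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.}, 44:2479--2506, 2016.

\bibitem{Ban} S.~Banerjee. Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle. arXiv:2610.08755, 2026.

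\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.}, 276:2582--2588, 2019.

\bibitem{BCW} E.~Bayraktar, S.~Chakraborty, and R.~Wu. Graphon mean field systems. \emph{Ann. Appl. Probab.}, 33:3587--3619, 2023.

\bibitem{BGP} L.~Bertini, G.~Giacomin, and C.~Poquet. Synchronization and random long time dynamics for mean-field plane rotators. \emph{Probab. Theory Related Fields}, 160:593--653, 2014.

\bibitem{BBLM} S.~Boucheron, O.~Bousquet, G.~Lugosi, and P.~Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.}, 33:514--560, 2005.

\bibitem{CC} S.~Chan-Ashing and Q.~Cormier. Metastable confinement of particle systems near linearly stable McKean-Vlasov equilibria. arXiv:2610.13655, 2026.

\bibitem{Cop} F.~Coppini. Long time dynamics for interacting oscillators on graphs. \emph{Ann. Appl. Probab.}, 32:360--391, 2022.

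\bibitem{CLP} F.~Coppini, E.~Lu\c con, and C.~Poquet. Central limit theorems for global and local empirical measures of diffusions on Erd\H os-R\'enyi graphs. arXiv:2206.06655, 2022.

\bibitem{DGL} S.~Delattre, G.~Giacomin, and E.~Lu\c con. A note on dynamical models on random graphs and Fokker-Planck equations. \emph{J. Stat. Phys.}, 165:785--798, 2016.

\bibitem{EKZ} R.~Eldan, F.~Koehler, and O.~Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields}, 182:1035--1051, 2022.

\bibitem{EN} K.-J. Engel and R.~Nagel. \emph{One-parameter semigroups for linear evolution equations}. Springer, 2000.

\bibitem{Fal} K.~J. Falconer. Differentiation of the limit mapping in a dynamical system. \emph{J. London Math. Soc.}, 27:356--372, 1983.

\bibitem{Hen} D.~Henry. \emph{Geometric theory of semilinear parabolic equations}. Lecture Notes in Math. 840. Springer, 1981.

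\bibitem{IHT} V.~Itskov, D.~Hansel, and M.~Tsodyks. Short-term facilitation may stabilize parametric working memory trace. \emph{Front. Comput. Neurosci.}, 5:40, 2011.

\bibitem{Kat} G.~S. Katzenberger. Solutions of a stochastic differential equation forced onto a manifold by a large drift. \emph{Ann. Probab.}, 19:1587--1628, 1991.

\bibitem{KE} Z.~P. Kilpatrick and B.~Ermentrout. Wandering bumps in stochastic neural fields. \emph{SIAM J. Appl. Dyn. Syst.}, 12:61--94, 2013.

\bibitem{Luc} E.~Lu\c con. Quenched asymptotics for interacting diffusions on inhomogeneous random graphs. arXiv:1811.09229, 2018.

\bibitem{LP17} E.~Lu\c con and C.~Poquet. Long time dynamics and disorder-induced traveling waves in the stochastic Kuramoto model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:1196--1240, 2017.

\bibitem{LP21} E.~Lu\c con and C.~Poquet. Periodicity and longtime diffusion for mean field systems in $\R^d$. arXiv:2107.02473, 2021.

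\bibitem{OR} R.~I. Oliveira and G.~Reis. Interacting diffusions on random graphs with diverging degrees: hydrodynamics and large deviations. arXiv:1807.06898, 2018.

\bibitem{Pea} P.~A. Pearce. Mean-field bounds on the magnetization for ferromagnetic spin models. \emph{J. Stat. Phys.}, 25:309--320, 1981.

\bibitem{RSW} A.~Renart, P.~Song, and X.-J. Wang. Robust spatial working memory through homeostatic synaptic scaling in heterogeneous cortical networks. \emph{Neuron}, 38:473--485, 2003.

\bibitem{SDG} A.~Seeholzer, M.~Deger, and W.~Gerstner. Stability of working memory in continuous attractor networks under the control of short-term plasticity. \emph{PLoS Comput. Biol.}, 15:e1006928, 2019.

\bibitem{SY} M.~Shkolnikov and L.~C. Yeung. Universal central limit theorem for non-exchangeable interacting diffusions. arXiv:2607.07598, 2026.

\bibitem{Zha} K.~Zhang. Representation of spatial orientation by the intrinsic dynamics of the head-direction cell ensemble: a theory. \emph{J. Neurosci.}, 16:2112--2126, 1996.

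\end{thebibliography}

\end{document}
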